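\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\m}{\mathrm{mod}}

\title[Endpoints of Teichm\"uller rays]{The endpoints of Teichm\"uller rays in the universal Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hakobyan and \v Sari\'c proved that every Teichm\"uller ray in the universal Teichm\"uller space has a weak* limit in Thurston's boundary. We determine the set of these limits. A projective bounded measured lamination $[\mu]$ is the limit of a Teichm\"uller ray if and only if the kernel $\log\coth(d/2)$, where $d$ is the distance between leaves, defines a bounded operator on $L^2(\mu)$. This is equivalent to two inequalities on boxes of geodesics. Such a point is reached from an open and dense set of initial points, and it is reached from all initial points if and only if the operator is compact. We also find a limit point to which no Teichm\"uller ray converges in the uniform weak* topology.
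\end{abstract}

\maketitle

\section{Introduction}

The universal Teichm\"uller space $T(\D)$ is the space of normalized quasisymmetric homeomorphisms of the unit circle $\Sc$. Pulling back the Liouville measure $\cL$ realizes it as a set of geodesic currents. The directions in which this set goes to infinity form Thurston's boundary, which is the space $PML_{bdd}(\D)$ of projective bounded measured laminations (cf. \cite{Sa1}, \cite{BS}). We determine which points of this boundary are limits of Teichm\"uller rays. Throughout, a \emph{Teichm\"uller ray} is defined by an \emph{integrable} holomorphic quadratic differential, it may start at any point of $T(\D)$, and limits are in the weak* topology unless we say otherwise.

For closed surfaces, Masur \cite{Mas} found the limits of uniquely ergodic rays and of Jenkins--Strebel rays, and Lenzhen \cite{Len} showed that a ray need not converge. In $T(\D)$, Hakobyan and \v Sari\'c \cite{HS1} proved that every Teichm\"uller ray converges. The ray of $\varphi$ from the basepoint tends to $[\mu_\varphi]$, where $\mu_\varphi$ is the transverse measure of the vertical foliation divided by the length of the trajectories. They also proved that $[\mu_\varphi]$ determines this ray, and that $\mu_\varphi$ gives no mass to the geodesics with a given endpoint. Miyachi and \v Sari\'c \cite{MS} extended the convergence theorem to Teichm\"uller disks. Geodesic rays of non-integrable differentials behave differently: they may converge to atomic laminations (cf. \cite{HS2}) or diverge (cf. Dong--Hakobyan \cite{DH}). These works start from a differential and study its limit. We start from the lamination.

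Let $G$ be the space of unoriented hyperbolic geodesics of $\D$, and let $d(g,g')$ be the hyperbolic distance between two geodesics. For a measured lamination $\mu$, consider the integral operator
$$
\cK_\mu f(g)=\int_G k(g,g')f(g')\,d\mu(g'),\qquad k(g,g')=2\log\coth\frac{d(g,g')}{2}\in(0,\infty].
$$
For a measure $\alpha$ on $G$, let $i(\alpha,g)$ be the $\alpha$-mass of the set of geodesics crossing $g$. Let $V(\mu)\subset T(\D)$ be the set of initial points of the Teichm\"uller rays converging to $[\mu]$. We obtain (cf. Theorems \ref{thm:limits} and \ref{thm:boxes})

\vskip .2cm
\noindent{\bf Theorem 1.} {\it For $[\mu]\in PML_{bdd}(\D)$ the following are equivalent.
\begin{itemize}
\item[(a)] Some Teichm\"uller ray in $T(\D)$ converges to $[\mu]$.
\item[(b)] The set $V(\mu)$ contains an open and dense subset of $T(\D)$.
\item[(c)] The operator $\cK_\mu$ is bounded on $L^2(\mu)$.
\item[(d)] There is a constant $C$ such that every box of geodesics $Q$ satisfies
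\begin{equation}\label{eq:boxes}
\int_G i(\mu|_Q,g)^2\,d\cL(g)\le C\mu(Q)\qquad\text{and}\qquad\int_G i(\cL|_Q,g)^2\,d\mu(g)\le C\cL(Q).
\end{equation}
\end{itemize}}
\vskip .2cm

By \cite{HS1}, exactly one Teichm\"uller ray goes from a point of $V(\mu)$ to $[\mu]$. We also determine when there are no exceptional initial points (cf. \S\ref{sec:initial}).

\vskip .2cm
\noindent{\bf Theorem 2.} {\it We have $V(\mu)=T(\D)$ if and only if $\cK_\mu$ is a compact operator on $L^2(\mu)$.}
\vskip .2cm

\noindent{\bf Remark 1.} In particular, if $\iint k^2\,d\mu\,d\mu<\infty$, then $[\mu]=[\mu_\varphi]$ for some integrable $\varphi$. Proposition \ref{prop:criterion} describes the whole image of the map $[\varphi]\mapsto[\mu_\varphi]$ by an extremal problem.
\vskip .2cm

\noindent{\bf Remark 2.} Take the geodesics orthogonal to a segment of length $1/e$, and give the initial subsegment of length $t$ the transverse measure $(\log\frac1t)^{-p}$. The resulting point is reached from every initial point if $p>1$, from an open dense set but not from every point if $p=1$, and from no point if $0<p<1$ (cf. Example \ref{ex:p}). So the necessary conditions of \cite{HS1} are not sufficient, and the set of endpoints depends on the initial point.
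\vskip .2cm

\noindent{\bf Remark 3.} Prescribing $[\mu_\varphi]$ is a continuous analogue of the problem, solved by Jenkins and Strebel, of prescribing the ratios of the moduli of cylinders (cf. \cite{Str}). For surfaces of finite type, Walsh \cite{Wal} extended their theorem to all differentials: every modular equivalence class has a representative at every point of the Teichm\"uller space. Theorem 2 says exactly when the analogous statement holds in $T(\D)$.
\vskip .2cm

Hakobyan and \v Sari\'c constructed a Teichm\"uller ray which does not converge in the \emph{uniform} weak* topology. We show that this failure can be forced by the endpoint alone (cf. \S\ref{sec:uniform}).

\vskip .2cm
\noindent{\bf Theorem 3.} {\it There is a point $[\mu]$ which satisfies the conditions of Theorem 1 and to which no Teichm\"uller ray converges in the uniform weak* topology.}
\vskip .2cm

\noindent{\bf Remark 4.} Thus Theorem 1 is false for uniform weak* limits. We do not characterize this smaller set of limits.
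\vskip .2cm

The proofs rest on maximizing the extremal length of $f\mu$ over nonnegative unit vectors $f\in L^2(\mu)$. A maximizer exists exactly when $[\mu]=[\mu_\varphi]$, and it is then proportional to the length of the trajectories. Our treatment of the possible loss of compactness is modelled on Strebel's frame mapping criterion and on Lakic's theorem that Strebel points are dense (cf. \cite{GL}).

In \S2 we recall the results of \cite{HS1} and the basic facts on trajectories. In \S3 we study the extremal length of a measured lamination. In \S4 we prove the equivalence of (a), (b) and (c), and in \S5 that of (c) and (d). Theorems 2 and 3 are proved in \S6 and \S7.

\section{Thurston's boundary and vertical trajectories}

We normalize quasiconformal maps of $\D$ to fix $1,i,-1$, and we use the same letter for a map, its boundary values and its action on $G$. The Teichm\"uller distance $d_T(h_1,h_2)$ is the infimum of $\log K$ over the $K$-quasiconformal extensions of $h_1\circ h_2^{-1}$. It is complete. For standard facts on quasiconformal maps we refer to \cite{GL}, \cite{LV}.

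A geodesic is identified with its pair of endpoints $\{a,b\}$, and $d\cL=|da||db|/|a-b|^2$. A \emph{box} is the set of geodesics joining two disjoint closed nondegenerate arcs. A \emph{measured lamination} is a Radon measure on $G$ whose support consists of pairwise disjoint geodesics, called leaves. It is \emph{bounded} if the masses of the boxes with $\cL(Q)=\log2$ are bounded. Equivalently, for each $R$, the mass of the leaves meeting a ball of radius $R$ is bounded independently of the center.

Two geodesics at distance $d>0$ can be moved to $\{-1,1\}$ and $\{-e^d,e^d\}$ in the upper half-plane $\mathbb H$. The set of geodesics crossing both then has Liouville measure $2\log\coth(d/2)$. For equal or asymptotic geodesics this measure is infinite. Hence every measured lamination $\lambda$ satisfies
\begin{equation}\label{eq:energy}
\cE(\lambda):=\int_G i(\lambda,g)^2\,d\cL(g)=\iint k\,d\lambda\,d\lambda .
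\end{equation}
In the same way $\cK_\mu=X^*X$, where $X$ is the integral operator from $L^2(\mu)$ to $L^2(\cL)$ given by $Xf(g)=i(f\mu,g)$. The kernels are nonnegative, and $\cK_\mu$ is bounded, or compact, exactly when $X$ is.

Let $A(\D)$ be the space of holomorphic quadratic differentials with $\|\varphi\|_1=\iint_\D|\varphi|<\infty$. Its bounded subsets are normal families. For $\varphi\ne0$ we use the following facts from Strebel \cite{Str} (cf. also \cite[\S4]{HS1}).
\begin{itemize}
\item All but countably many vertical trajectories are \emph{regular}, that is, neither end tends to a zero. A regular trajectory is a cross-cut of $\D$ with two distinct endpoints.
\item A vertical arc minimizes the $\varphi$-length $\int|\varphi|^{1/2}|dz|$ between its ends, and it meets a horizontal arc at most once.
\item Up to the zeros and countably many trajectories, $\D$ is a countable disjoint union of strips. Each strip is swept out by the vertical trajectories through an open horizontal arc, its base.
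\end{itemize}
The $\varphi$-length on the bases is the transverse measure. The trajectories which meet a given curve have transverse measure at most the $\varphi$-length of that curve.

If $L(r)$ is the $\varphi$-length of $\D\cap\{|z-a|=r\}$, where $a\in\Sc$, then $\int_0^1L(r)^2\,dr/(\pi r)\le\|\varphi\|_1$. So for $0<\eta<1$ and $\|\varphi\|_1\le M$, one of these arcs has $\varphi$-length at most $\eta$ and radius in $[r_0,\eta]$, where $r_0=r_0(\eta,M)>0$. We call it an \emph{$\eta$-gate} at $a$. It follows that the trajectories ending at $a$ have transverse measure zero. In particular two regular trajectories cannot share both endpoints, since all regular trajectories between them would share these endpoints too.

We write $\gamma_g$ for the regular trajectory with the same endpoints as $g$, if there is one. The transverse measure defines a measure $\nu_\varphi$ on $G$, and we put $\nu_0=0$. Fubini's theorem in the strips gives, for Borel $\rho\ge0$,
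\begin{equation}\label{eq:fubini}
\int_G\Big(\int_{\gamma_g}\rho\,|dz|\Big)d\nu_\varphi(g)=\iint_\D\rho\,|\varphi|^{1/2}.
\end{equation}
Taking $\rho=1$ shows that $\int|a-b|\,d\nu_\varphi\le\iint|\varphi|^{1/2}<\infty$, so $\nu_\varphi$ is a measured lamination. If $l(g)$ is the $\varphi$-length of $\gamma_g$, then $\int l\,d\nu_\varphi=\|\varphi\|_1$. The lamination of \cite{HS1} is $\mu_\varphi=l^{-1}\nu_\varphi$.

For $\epsilon>0$, let $T^\varphi_\epsilon$ be the Teichm\"uller map which is $x+iy\mapsto x+i\epsilon y$ in the natural parameters of $\varphi$ and of the terminal differential $\psi$. Then $\nu_\psi=(T_\epsilon^\varphi)_*\nu_\varphi$ and $\|\psi\|_1=\epsilon\|\varphi\|_1$. The Teichm\"uller rays from $h\in T(\D)$ are the paths $\epsilon\mapsto T^\varphi_\epsilon\circ h$, $0<\epsilon\le1$.

\begin{theorem}[Hakobyan--\v Sari\'c \cite{HS1}]\label{thm:HS}
For every nonzero $\varphi\in A(\D)$ we have $\epsilon\,(T^\varphi_\epsilon)^*\cL\to\pi\mu_\varphi$ in the weak* topology as $\epsilon\to0$. The class $[\mu_\varphi]$ determines $\varphi$ up to a positive factor.
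\end{theorem}

Pulling back by $h$, we see that
\begin{equation}\label{eq:V}
h\in V(\mu)\iff[h_*\mu]=[\mu_\varphi]\ \text{ for some nonzero }\varphi\in A(\D).
\end{equation}

\section{The extremal length of a measured lamination}

Let $\rho\ge0$ be continuous on $\D$ with $0<\|\rho\|_2<\infty$, and let $d_\rho$ be the path pseudometric of $\rho|dz|$. Put
$$
\ell_\rho(\{a,b\})=\liminf_{z\to a,\ w\to b}d_\rho(z,w).
$$
This function is lower semicontinuous on $G$, and it is at most the $\rho$-length of any curve in $\D$ with endpoints $a,b$. We write $\ell_\varphi$ when $\rho=|\varphi|^{1/2}$.

\begin{definition}
The \emph{extremal length} of a measured lamination $\lambda$ is
$$\Ext(\lambda)=\sup_\rho\ \|\rho\|_2^{-2}\Big(\int_G\ell_\rho\,d\lambda\Big)^2.$$
\end{definition}

\begin{lemma}\label{lem:length}
Let $\varphi\in A(\D)$ be nonzero. Then $\ell_\varphi(g)=l(g)$ whenever $\gamma_g$ exists, and $\Ext(\nu_\varphi)=\|\varphi\|_1$. Moreover, $\ell_\varphi(g)>0$ for every $g\in G$.
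\end{lemma}

\begin{proof}
Clearly $\ell_\varphi(g)\le l(g)$. Let $\gamma'$ be a compact subarc of $\gamma_g$. For small $\eta$, the two tails of $\gamma_g$ beyond $\gamma'$ meet $\eta$-gates at the endpoints of $g$ in points $p$ and $q$. Every curve joining the two gates has $\varphi$-length at least $d_{|\varphi|^{1/2}}(p,q)-2\eta$, hence at least the length of $\gamma'$ minus $2\eta$. Thus $\ell_\varphi(g)=l(g)$. By (\ref{eq:fubini}) we have $\int\ell_\rho\,d\nu_\varphi\le\|\rho\|_2\|\varphi\|_1^{1/2}$, with equality for $\rho=|\varphi|^{1/2}$. This gives $\Ext(\nu_\varphi)=\|\varphi\|_1$.

Suppose that $\ell_\varphi(\{a,b\})=0$. Then there are polygonal arcs whose ends tend to $a$ and $b$ and whose $\varphi$-lengths tend to $0$. They must leave every compact subset of $\D$. After passing to a subsequence, they contain simple subarcs $c_n$ which cross a fixed sector $S$ of $\D$ from one radial side to the other. Almost every radius has finite $\varphi$-length, so we may assume this of the sides of $S$. Let $\Omega_n$ be the polygon with vertex $0$ which $c_n$ cuts off from $S$. Fix $z_0\in S$ with $\varphi(z_0)\ne0$, and for large $n$ let $F_n:\D\to\Omega_n$ be conformal with $F_n(0)=z_0$.

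Put $u_n=|\varphi\circ F_n|^{1/2}|F_n'|$ and $E_n=F_n^{-1}(c_n)\subset\Sc$. The integrals $\int_{\Sc}u_n$ are bounded and $\int_{E_n}u_n\to0$. By the maximum principle, $|E_n|/2\pi$ is at least the harmonic measure at $z_0$ of the circular side of $S$. Since $\varphi\circ F_n\in H^\infty$ and $F_n'\in H^1$, we have $\log u_n(0)\le\frac1{2\pi}\int_{\Sc}\log u_n$. Jensen's inequality on $E_n$ and on its complement now gives $u_n(0)\to0$. But $|F_n'(0)|\ge\mathrm{dist}(z_0,\partial\Omega_n)$ is bounded below, a contradiction.
\end{proof}

The next two statements belong to the theory of heights. Closely related results are due to Strebel \cite{Str2} for the disk, and to \v Sari\'c \cite{Sa2} and \v Sari\'c--Shima \cite{SS} for general surfaces. We prove the forms that we need.

\begin{lemma}\label{lem:cont}
If $\|\varphi_n\|_1\le M$ and $\varphi_n\to\varphi$ locally uniformly, then $\nu_{\varphi_n}\to\nu_\varphi$ in the weak* topology.
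\end{lemma}

\begin{proof}
We have $\iint|\varphi_n|^{1/2}\to\iint|\varphi|^{1/2}$. By (\ref{eq:fubini}) the measures $\nu_{\varphi_n}$ are locally bounded, and they tend to $0$ if $\varphi=0$. Assume $\varphi\ne0$ and, after passing to a subsequence, that $\nu_{\varphi_n}\to\lambda$.

Let $\beta:[0,s]\to\D$ be a compact subarc of a base, parametrized by $\varphi$-length. Let $\beta_n:[0,s]\to\D$ be unit speed horizontal arcs of $\varphi_n$ converging to $\beta$. Let $g(x)$ and $g_n(x)$ be the geodesics of the trajectories of $\varphi$ through $\beta(x)$ and of $\varphi_n$ through $\beta_n(x)$. We claim that $g_n\to g$ in measure on $[0,s]$. Call one side of $\beta$ the upper side. It is enough to treat the endpoints $a(x)$ and $a_n(x)$ of the upward vertical rays.

Let $x_1<x_2$ correspond to regular trajectories of $\varphi$. Then $a(x_1)\ne a(x_2)$, since otherwise a set of trajectories of positive measure would end at one point. The two rays and $\beta[x_1,x_2]$ form a cross-cut whose upper side faces a closed arc $J\subset\Sc$, and $a(x)\in J$ for $x\in(x_1,x_2)$. For small $\eta$, choose $\eta$-gates for $\varphi_n$ at $a(x_1)$ and $a(x_2)$. Their radii are at least $r_0(\eta,M)$, and compact vertical arcs depend continuously on the differential. So for large $n$ the upward rays of $\varphi_n$ from $\beta_n(x_1)$ and $\beta_n(x_2)$ reach the respective gates. An upward ray from $\beta_n(x)$, $x_1<x<x_2$, crosses neither these two rays nor $\beta_n$. It therefore ends in $J$ unless it meets a gate, and this happens for a set of $x$ of measure at most $2\eta$.

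Apply this to the intervals of a fine partition. The corresponding arcs $J$ have disjoint interiors, so their total length is at most $2\pi$. Letting the mesh tend to $0$ gives $\int_0^s|a_n-a|\,dx\to0$, which proves the claim.

The claim gives $\lambda\ge g_*(dx)$ for every such $\beta$. Different strips give mutually singular measures on $G$, so $\lambda\ge\nu_\varphi$.

For the reverse inequality fix $\eta>0$. Choose finitely many arcs $\beta^j$ in different bases, such that the trajectories through their interiors carry all but $\eta$ of $\iint|\varphi|^{1/2}$. Each point of these trajectories lies, for large $n$, on a trajectory of $\varphi_n$ through some $\beta_n^j$. By Fatou's lemma and (\ref{eq:fubini}), the remaining trajectories of $\varphi_n$ contribute at most $2\eta$ to $\int|a-b|\,d\nu_{\varphi_n}$ for large $n$. A nonnegative $F\in C_c(G)$ satisfies $F\le C|a-b|$, so the claim yields $\int F\,d\lambda\le\int F\,d\nu_\varphi+2C\eta$.
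\end{proof}

\begin{proposition}\label{prop:real}
If $\Ext(\lambda)<\infty$, then $\lambda=\nu_\varphi$ for some $\varphi\in A(\D)$.
\end{proposition}

\begin{proof}
Assume $\lambda\neq0$. Choose finite sets $P_n\subset\Sc$ with mesh tending to $0$, such that the leaves ending in $P_n$ have no mass. Consider the pairs of non-adjacent components $I,J$ of $\Sc\setminus P_n$ with $w_{IJ}=\lambda(I\times J)>0$. Doubling one leaf for each pair gives disjoint, essential, pairwise non-homotopic simple closed curves in $\hat{\mathbb C}\setminus P_n$. By the heights theorem (cf. \cite{HM}, \cite[\S21]{Str}), this surface has a unique integrable holomorphic differential whose regular vertical trajectories are closed and fill cylinders in these homotopy classes with heights $w_{IJ}$. By uniqueness it is symmetric in $\Sc$. The reflection preserves each cylinder and reverses its core curve, so each closed trajectory is the double of an arc from $I$ to $J$.

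Let $\varphi_n$ be the restriction to $\D$, and let $l_{IJ}$ be the common length of these arcs. Closed trajectories minimize length in their homotopy classes, so $\ell_{\varphi_n}\ge l_{IJ}$ on $I\times J$. Hence
$$
\|\varphi_n\|_1=\sum w_{IJ}l_{IJ}\le\int\ell_{\varphi_n}\,d\lambda\le\Ext(\lambda)^{1/2}\|\varphi_n\|_1^{1/2},
$$
and a subsequence converges locally uniformly to some $\varphi\in A(\D)$. Since $\nu_{\varphi_n}(I\times J)=\lambda(I\times J)$ for all non-adjacent $I,J$, we have $\nu_{\varphi_n}\to\lambda$. Lemma \ref{lem:cont} gives $\lambda=\nu_\varphi$.
\end{proof}

Let $W:\D\to\D$ be quasiconformal, with pointwise dilatation $K_W$ and Jacobian $J_W$. Let $\partial_vW$ be its derivative along the Euclidean unit vector in the vertical direction of $\varphi$, and put $D_W=|\partial_vW|^2/J_W\le K_W$. We regard a function on $G$ also as a function on $\D$ which is constant on each $\gamma_g$.

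\begin{lemma}\label{lem:qc}
For every Borel $q\ge0$ which is locally $\nu_\varphi$-integrable,
\begin{equation}\label{eq:qc}
\Ext\big(W_*(q\nu_\varphi)\big)\le\iint_\D q^2D_W|\varphi| .
\end{equation}
In particular, a $K$-quasiconformal map changes the extremal length of any measured lamination by a factor of at most $K$.
\end{lemma}

\begin{proof}
The map $W$ is locally absolutely continuous on almost every trajectory. By (\ref{eq:fubini}) and the Cauchy--Schwarz inequality,
$$
\int\ell_\rho(Wg)\,q\,d\nu_\varphi\le\iint q\,(\rho\circ W)|\partial_vW||\varphi|^{1/2}\le\|\rho\|_2\Big(\iint q^2D_W|\varphi|\Big)^{1/2}.
$$
For the last statement take $q=1$, and use Proposition \ref{prop:real} and Lemma \ref{lem:length} for $W$ and $W^{-1}$.
\end{proof}

We next compare $\Ext$ with $\cE$, in the spirit of Douglas' formula for the Dirichlet integral. Let $dA$ be the hyperbolic area, and let $N^R_\lambda(z)$ be the mass of the leaves at distance less than $R$ from $z$.

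\begin{lemma}\label{lem:compare}
There are constants $C$ and $C_R$ such that every measured lamination $\lambda$ satisfies
$$
\Ext(\lambda)\le\frac14\int_\D(N^1_\lambda)^2dA,\qquad\int_\D(N^R_\lambda)^2dA\le C_R\,\cE(\lambda),\qquad\cE(\lambda)\le C\,\Ext(\lambda).
$$
\end{lemma}

\begin{proof}
Let $U_R(g)$ be the $R$-neighborhood of $g$, and let $\hat\rho$ be $\rho$ divided by the hyperbolic density. Averaging the $\rho$-lengths of the curves equidistant from $g$ gives $\ell_\rho(g)\le\frac12\int_{U_1(g)}\hat\rho\,dA$. Hence $\int\ell_\rho\,d\lambda\le\frac12\int\hat\rho N^1_\lambda\,dA$. Since $\int\hat\rho^2dA=\|\rho\|_2^2$, the first inequality follows.

For the second, by (\ref{eq:energy}) it suffices to bound the area of $U_R(g)\cap U_R(g')$ by $C_Rk(g,g')$ when $0<d=d(g,g')<2R$. The point $p\in g$ at distance $s$ from the common perpendicular satisfies $\sinh d(p,g')=\sinh d\cosh s$. So the intersection projects into the part of $g$ where $\cosh s\le\sinh2R/\sinh d$. Its area is thus at most $C_R(1+\log^+\frac1d)$, as required.

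For the third we may assume $\lambda=\nu_\varphi$. A trajectory whose geodesic crosses $g$ must meet $g$, so $i(\lambda,g)\le\int_g\rho|dz|$ with $\rho=|\varphi|^{1/2}$. Transfer $\varphi$ to $\mathbb H$ and write $g=\{x-r,x+r\}$. Then $d\cL=dx\,dr/(2r^2)$ and $\int_g\rho|dz|=r\int_0^\pi\rho(x+re^{i\theta})\,d\theta$. Minkowski's inequality gives
$$
\cE(\lambda)^{1/2}\le\int_0^\pi\Big(\frac12\iint\rho(x+re^{i\theta})^2dx\,dr\Big)^{1/2}d\theta=\|\varphi\|_1^{1/2}\int_0^\pi\frac{d\theta}{\sqrt{2\sin\theta}},
$$
and the last integral is finite.
\end{proof}

\section{The limit points of Teichm\"uller rays}

Let $\mu\ne0$ be a measured lamination. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\mu)$, and we identify $L^2(h_*\mu)$ with $L^2(\mu)$.

\begin{definition}
Let $\mathcal B=\{f\in L^2(\mu):f\ge0,\ \|f\|\le1\}$. Put
$$
\Lambda(\mu)=\sup_{f\in\mathcal B}\Ext(f\mu),\qquad\Lambda_\infty(\mu)=\sup\Big\{\limsup_{n\to\infty}\Ext(f_n\mu):f_n\in\mathcal B,\ f_n\to0\text{ weakly}\Big\}.
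$$
If $\Lambda(\mu)<\infty$, a \emph{maximizer} is a nonzero $f\ge0$ in $L^2(\mu)$ with $\Ext(f\mu)=\Lambda(\mu)\|f\|^2$.
\end{definition}

Both quantities are homogeneous of degree one in $\mu$. We have $\Lambda_\infty\le\Lambda$, and the choice $\rho=1$ shows that $\Lambda>0$. By duality in $L^2(\mu)$,
\begin{equation}\label{eq:dual}
\|\ell_\rho\|^2\le\Lambda(\mu)\|\rho\|_2^2 .
\end{equation}
Lemma \ref{lem:compare} gives, with absolute constants,
\begin{equation}\label{eq:X}
\Ext(f\mu)\asymp\|Xf\|^2_{L^2(\cL)}\qquad(f\ge0).
\end{equation}
So $\Lambda(\mu)<\infty$ if and only if $\cK_\mu$ is bounded.

\begin{proposition}\label{prop:criterion}
We have $[\mu]=[\mu_\varphi]$ for some nonzero $\varphi\in A(\D)$ if and only if $\Lambda(\mu)<\infty$ and there is a maximizer. Moreover, $\Lambda(\mu_\varphi)=1$. If $\Lambda(\mu)=1$, $f$ is a maximizer and $\nu_\varphi=f\mu$, then $f=\ell_\varphi>0$ holds $\mu$-almost everywhere and $\mu=\mu_\varphi$.
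\end{proposition}

\begin{proof}
Let $\mu=\mu_\varphi$. Applying (\ref{eq:qc}) with $W=\mathrm{id}$ and $q=f/l$ gives $\Ext(f\mu)\le\int q^2l\,d\nu_\varphi=\|f\|^2$. For $f=l$ both sides equal $\|\varphi\|_1$. So $\Lambda(\mu_\varphi)=1$ and $l$ is a maximizer.

Conversely, scale $\mu$ so that $\Lambda(\mu)=1$, and let $f$ be a maximizer. By Proposition \ref{prop:real}, $f\mu=\nu_\varphi$ for some $\varphi$. Lemma \ref{lem:length} gives $\|f\|^2=\|\varphi\|_1=\langle\ell_\varphi,f\rangle$, and (\ref{eq:dual}) gives $\|\ell_\varphi\|^2\le\|\varphi\|_1$. Hence $\|\ell_\varphi-f\|^2\le0$. Since $\ell_\varphi$ is positive on all of $G$, we may divide by it to get $\mu=\ell_\varphi^{-1}\nu_\varphi=\mu_\varphi$.
\end{proof}

\begin{proposition}\label{prop:gap}
Assume that $\Lambda_\infty(\mu)<\Lambda(\mu)<\infty$. Then every sequence $f_n\in\mathcal B$ with $\Ext(f_n\mu)\to\Lambda(\mu)$ has a subsequence which converges in norm to a maximizer of norm one.
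\end{proposition}

\begin{proof}
Scale so that $\Lambda(\mu)=1$. Write $f_n\mu=\nu_{\varphi_n}$, $\rho_n=|\varphi_n|^{1/2}$ and $\ell_n=\ell_{\varphi_n}$. Then $\|\ell_n\|\le1$ and $\langle\ell_n,f_n\rangle=\|\varphi_n\|_1\to1$, so
\begin{equation}\label{eq:PS}
\|\ell_n-f_n\|\to0 .
\end{equation}
Pass to a subsequence such that $f_n\to f$ weakly and $\varphi_n\to\varphi$ locally uniformly. Then $f\ne0$ because $\Lambda_\infty(\mu)<1$, and $\nu_\varphi=f\mu$ by Lemma \ref{lem:cont}. Put $\rho=|\varphi|^{1/2}$. The functions $|\rho_n-\rho|$ tend to $0$ weakly in $L^2(\D)$. Measuring the trajectories $\gamma_g$ of $\varphi$ with $\rho_n$ gives $\ell_n(g)\le\ell_\varphi(g)+\int_{\gamma_g}|\rho_n-\rho||dz|$. By (\ref{eq:fubini}),
\begin{equation}\label{eq:plus}
\langle(\ell_n-\ell_\varphi)^+,f\rangle\le\iint_\D|\rho_n-\rho|\,\rho\to0 .
\end{equation}
From (\ref{eq:PS}) and (\ref{eq:plus}) we get $\|f\|^2=\lim\langle\ell_n,f\rangle\le\langle\ell_\varphi,f\rangle=\Ext(f\mu)$. So $f$ is a maximizer, and $f=\ell_\varphi>0$ almost everywhere by Proposition \ref{prop:criterion}.

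It remains to show that $\|f\|=1$. Put $v_n=(f_n-f)^+$. By (\ref{eq:PS}) and (\ref{eq:plus}), $\langle v_n,f\rangle\to0$. Since $f>0$ and $v_n\ge0$, it follows that $v_n\to0$ weakly. Also $\limsup\|v_n\|^2\le\limsup\|f_n-f\|^2\le1-\|f\|^2$. Write $v_n\mu=\nu_{\psi_n}$ and $\sigma_n=|\psi_n|^{1/2}$. By Lemma \ref{lem:cont}, $\psi_n\to0$ locally uniformly, so $\iint\rho\sigma_n\to0$. Since $f_n\le f+v_n$, formula (\ref{eq:fubini}) gives
$$
\|\rho_n\|_2^2=\langle\ell_n,f_n\rangle\le\int\ell_n\,d\nu_\varphi+\int\ell_n\,d\nu_{\psi_n}\le\iint\rho_n(\rho+\sigma_n).
$$
Therefore $\|\rho_n\|_2^2\le\|\rho+\sigma_n\|_2^2=\|f\|^2+\Ext(v_n\mu)+o(1)$. In the limit,
$$1\le\|f\|^2+\Lambda_\infty(\mu)(1-\|f\|^2).$$
Thus $\|f\|=1$, and the weak convergence is convergence in norm.
\end{proof}

\begin{lemma}\label{lem:invariance}
A $K$-quasiconformal map $W$ changes $\Lambda$ and $\Lambda_\infty$ by a factor of at most $K$. If $\Lambda(\mu)<\infty$ and $W$ is conformal outside a compact subset of $\D$, then $\Lambda_\infty(W_*\mu)=\Lambda_\infty(\mu)$.
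\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{lem:qc}. Let $f_n\in\mathcal B$ tend weakly to $0$, and write $f_n\mu=\nu_{\varphi_n}$. By Lemma \ref{lem:cont}, $\varphi_n\to0$ locally uniformly. So (\ref{eq:qc}) gives $\Ext(W_*(f_n\mu))\le\iint K_W|\varphi_n|=\Ext(f_n\mu)+o(1)$. The same argument applies to $W^{-1}$.
\end{proof}

For $0<r<1$, let $T^\varphi_{\epsilon,r}$ be the normalized quasiconformal map of $\D$ which has the Beltrami coefficient of $T^\varphi_\epsilon$ on $\{|z|\le r\}$ and is conformal elsewhere.

\begin{theorem}\label{thm:limits}
Conditions (a), (b) and (c) of Theorem 1 are equivalent. When they hold,
$$
V_0(\mu)=\{h\in T(\D):\Lambda_\infty(h_*\mu)<\Lambda(h_*\mu)\}
$$
is open and dense in $T(\D)$ and is contained in $V(\mu)$.
\end{theorem}

\begin{proof}
Clearly (b) implies (a). If $h\in V(\mu)$, then $\Lambda(h_*\mu)<\infty$ by (\ref{eq:V}) and Proposition \ref{prop:criterion}. Hence $\Lambda(\mu)<\infty$ by Lemma \ref{lem:invariance}. So (a) implies (c).

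Assume (c). The set $V_0(\mu)$ is open by Lemma \ref{lem:invariance}, and it lies in $V(\mu)$ by Propositions \ref{prop:gap} and \ref{prop:criterion}. To prove density, fix $h\in T(\D)$ and $K>1$. Let $\mu'$ be the multiple of $h_*\mu$ with $\Lambda(\mu')=1$. Choose a unit vector $f\ge0$ of $L^2(\mu')$ with $\Ext(f\mu')>1/K$, and write $f\mu'=\nu_\varphi$. Applying Lemma \ref{lem:length} to the terminal differential of the vertical stretch $T^\varphi_K$, we get
$$\Ext\big((T_K^\varphi)_*\nu_\varphi\big)=K\|\varphi\|_1>1.$$
As $r\to1$, the maps $W_r=T^\varphi_{K,r}$ converge to $T^\varphi_K$ uniformly on $\overline\D$. Each $\ell_\rho$ is lower semicontinuous, so Fatou's lemma gives $\Ext((W_r)_*\nu_\varphi)>1$ for $r$ close to $1$. Then
$$
\Lambda((W_r)_*\mu')>1\ge\Lambda_\infty(\mu')=\Lambda_\infty((W_r)_*\mu').
$$
Thus $W_r\circ h\in V_0(\mu)$, and $d_T(W_r\circ h,h)\le\log K$.
\end{proof}

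\section{The conditions on boxes of geodesics}

The inequalities (\ref{eq:boxes}) test $X$ and $X^*$ on the characteristic functions of boxes, in the manner of Sawyer's two weight theorems \cite{Saw}. So (c) implies (d). For the converse we first treat geodesics which cross a common geodesic, by means of the following standard form of the Carleson embedding theorem.

\begin{lemma}\label{lem:carleson}
Let $\alpha$ be a Radon measure on $\mathbb R$, and let $(J_y)$ be a measurable family of intervals indexed by a $\sigma$-finite measure space $(Y,m)$. Assume that $\int\alpha(J\cap J_y)^2dm(y)\le C_0\alpha(J)$ for all compact intervals $J$. Then, with an absolute constant $C$,
$$\int_Y\Big(\int_{J_y}f\,d\alpha\Big)^2dm(y)\le CC_0\int f^2d\alpha\qquad(f\ge0).$$
\end{lemma}

\begin{proof}
By monotone convergence the hypothesis holds for all intervals, and we may assume that $\alpha$ is finite. Let $Mf$ be the uncentered maximal function of $f$ with respect to $\alpha$. Let $Y_t$ be the set of $y$ for which the mean of $f$ on $J_y$ exceeds $t$. Each such $J_y$ lies in one of the countably many components of $\{Mf>t\}$. Hence $\int_{Y_t}\alpha(J_y)^2dm\le C_0\alpha(\{Mf>t\})$. Integrate against $2t\,dt$, and use that on the line $M$ is bounded on $L^2(\alpha)$ by an absolute constant.
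\end{proof}

To pass to all geodesics we arrange them in layers by their distance in the crossing graph. This device was used by Gy\'arf\'as \cite{Gy} to color circle graphs.

\begin{theorem}\label{thm:boxes}
If a bounded measured lamination $\mu$ satisfies (\ref{eq:boxes}), then $\cK_\mu$ is bounded.
\end{theorem}

\begin{proof}
We work in $\mathbb H$, and constants may depend on $\mu$. By (\ref{eq:energy}) and the first inequality in (\ref{eq:boxes}), the leaves with a given endpoint have no mass.

\vskip .1cm
\textbf{Step 1. Discretization.} For $j=0,1$ consider the dyadic grid
$$\mathcal D_j=\{2^{-n}([0,1)+p+(-1)^nj/3):n,p\in\mathbb Z\}.$$
We discard the leaves which end at $\infty$ or at a grid point. By the well-known one-third trick, every interval $[a,b]$ lies in an interval of $\mathcal D_0$ or $\mathcal D_1$ of length at most $6(b-a)$. Split the leaves accordingly into Borel sets $G_0$ and $G_1$, and fix $j$. For $I\in\mathcal D_j$, let $e_I$ be the geodesic joining the ends of $I$, and let $z_I$ be its highest point. There is an absolute constant $R$ such that for each $g=\{a,b\}\in G_j$:
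\begin{itemize}
\item[(i)] if $e_I$ crosses $g$, then $|I|\le6|b-a|$ and $d(z_I,g)<R$;
\item[(ii)] every point of $g$ is within distance $R$ of some $z_I$ such that $e_I$ crosses $g$.
\end{itemize}
Indeed, in (i) the interval $I$ contains exactly one of $a,b$, so it is smaller than any interval of $\mathcal D_j$ containing both. In (ii), for a point of height $y$, take the interval $I$ with $y/2<|I|\le y$ which contains the nearer endpoint.

Balls of a fixed radius about the points $z_I$ have bounded overlap. Let $f\ge0$ vanish outside $G_j$, and put $S(f)=\sum_{I\in\mathcal D_j}i(f\mu,e_I)^2$. Then (ii) gives $\int(N^1_{f\mu})^2dA\le CS(f)$, and (i) gives $S(f)\le C\int(N^{R+1}_{f\mu})^2dA$. By Lemma \ref{lem:compare},
\begin{equation}\label{eq:S}
S(f)\asymp\cE(f\mu).
\end{equation}
It therefore suffices to prove, for such $f$ and all finitely supported $u_I\ge0$, that
\begin{equation}\label{eq:bilinear}
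\sum_Iu_I\,i(f\mu,e_I)\le C\|f\|\,\|u\|_{\ell^2}.
\end{equation}

\vskip .1cm
\textbf{Step 2.} \emph{Inequality (\ref{eq:bilinear}) holds if $f$ is carried by leaves crossing one geodesic $w$.} Parametrize all leaves crossing $w$ by their intersection points with $w\cong\mathbb R$, and let $\alpha$ be the image of $\mu$. Those which also cross a geodesic $g$ correspond to an interval $J_g$. If $J$ is compact and $\alpha(J)>0$, the two extreme leaves through $J$ have four distinct endpoints. They span a box $Q$ whose leaves are exactly those through $J$. So the first inequality in (\ref{eq:boxes}) is the hypothesis of Lemma \ref{lem:carleson} with $m=\cL$. We get $\cE(f\mu)\le C\|f\|^2$, and (\ref{eq:S}) gives the claim.

\vskip .1cm
\textbf{Step 3.} \emph{Inequality (\ref{eq:bilinear}) holds if all $e_I$ with $u_I\ne0$ cross one geodesic.} Each such $I$ contains an endpoint of that geodesic. So it is enough to treat the tower of all intervals of $\mathcal D_j$ containing a given point. A leaf crosses consecutive members of the tower. We apply Lemma \ref{lem:carleson} with the counting measure on the tower and $m=\mu|_{G_j}$. Let $I_0\subset\dots\subset I_{n-1}$ be consecutive members, and let $c(g)$ be the number of $e_{I_s}$ crossed by $g$. We must show that
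\begin{equation}\label{eq:tower}
\int_{G_j}c(g)^2\,d\mu(g)\le Cn.
\end{equation}

After a similarity, $0\in I_0$ and $|I_s|=2^s$. The box $Q=[-2^n,-1]\times[1,2^n]$ has $\cL(Q)\le n\log 2$. Suppose that $g=\{a,b\}\in G_j$ crosses exactly $e_{I_s},\dots,e_{I_t}$ among these, with $t-s\ge5$ and $a\in I_s$. Then $|a|\le2^s$ and, by (i), $|b|\ge2^t/6-2^s\ge2^{t-3}$. So for $s<p<t-4$, the leaf $g$ crosses every geodesic of the box $[-2^{p+1},-2^p]\times[2^p,2^{p+1}]\subset Q$. Each of these boxes has Liouville measure $\log\frac98$. Hence $c(g)\le6+C\,i(\cL|_Q,g)$ for all $g\in G_j$. By (i) and the boundedness of $\mu$, the leaves of $G_j$ with $c(g)\ge1$ have mass at most $Cn$. The second inequality in (\ref{eq:boxes}) now gives (\ref{eq:tower}).

\vskip .1cm
\textbf{Step 4. The general case.} Form the bipartite graph whose vertices are the finitely many $e_I$ with $u_I\ne0$ and the leaves of $G_j$ crossing at least one of them. Two vertices are adjacent if they cross; otherwise they are disjoint. In each component choose a vertex $e_I$, and let $L_n$ be the Borel set of vertices at graph distance $n$ from it. Every edge of the component joins some $L_n$ to $L_{n+1}$. We cover these edges by products $A\times B$ with $A\subset L_n$ and $B\subset L_{n+1}$, such that all members of $A$ cross one geodesic.

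For $n=0$ take $L_0\times L_1$. Let $n\ge1$. One of $L_{n-1}$ and $L_n$ is finite. So there is a finite subset of $L_{n-1}$ such that every member of $L_n$ crosses one of its members. Let $E$ be the set of endpoints of this finite subset. For each component $P$ of $\partial\mathbb H\setminus E$, let $A_P$ be the set of members of $L_n$ with an endpoint in $P$. The endpoints of a member of $L_n$ lie in two different components. Hence it belongs to exactly two of the sets $A_P$, and all members of $A_P$ cross the geodesic joining the ends of $P$.

The union of the geodesics in $L_0,\dots,L_{n-1}$ is connected, and each $g\in L_{n+1}$ is disjoint from it. So one of the two open arcs bounded by the endpoints of $g$ misses $E$ and lies in some component $P$. Put $g$ in $B_P$ for the first such $P$ in a fixed order. Every member of $L_n$ which crosses $g$ has an endpoint in that arc, so it lies in $A_P$. Thus the products $A_P\times B_P$ cover the edges between $L_n$ and $L_{n+1}$.

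Give the vertex set the measure $\mu$ on the leaves and the counting measure on the $e_I$. Let $F$ be the function equal to $f$ on the leaves and to $u_I$ on $e_I$. Over all the products, each vertex lies in at most two sets $A$ and at most one set $B$. Steps 2 and 3 give
$$
\sum_Iu_I\,i(f\mu,e_I)\le C\sum_{A\times B}\|F1_A\|\,\|F1_B\|\le\sqrt2\,C\big(\|f\|^2+\|u\|_{\ell^2}^2\big).
$$
By homogeneity this is (\ref{eq:bilinear}). The proof of Theorem 1 is complete.
\end{proof}

\section{The dependence on the initial point}\label{sec:initial}

\begin{lemma}\label{lem:compact}
Assume that $\cK_\mu$ is bounded. Then it is compact if and only if $\Lambda_\infty(\mu)=0$.
\end{lemma}

\begin{proof}
If $X$ is compact, then $\Lambda_\infty(\mu)=0$ by (\ref{eq:X}). Conversely, assume $\Lambda_\infty(\mu)=0$ and fix a positive $w\in L^2(\mu)$. For $\|f\|\le1$ put $f^{(n)}=f1_{\{|f|>nw\}}$. Then $\langle|f^{(n)}|,w\rangle\le1/n$, so $|f_n^{(n)}|\to0$ weakly for every sequence $f_n$ in the unit ball. By (\ref{eq:X}) and the inequality $|Xv|\le X|v|$, we get $\sup_{\|f\|\le1}\|Xf^{(n)}\|_{L^2(\cL)}\to0$.

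It remains to see that $X$ maps $\{v:|v|\le nw\}$ to a compact set. If $v_p\to v$ weakly in this set, then $Xv_p(g)\to Xv(g)$ whenever $Xw(g)<\infty$. Also $|Xv_p|\le nXw$. By dominated convergence, $Xv_p\to Xv$ in $L^2(\cL)$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
If $\cK_\mu$ is compact, then $\Lambda_\infty(h_*\mu)=0$ for all $h$ by Lemmas \ref{lem:compact} and \ref{lem:invariance}. So $V_0(\mu)=T(\D)$. If $\cK_\mu$ is unbounded, then $V(\mu)=\emptyset$. Assume that $\cK_\mu$ is bounded and not compact, and suppose that $V(\mu)=T(\D)$.

The function
$$\Phi(h)=\log\Lambda(h_*\mu)-\log\Lambda_\infty(h_*\mu)$$
is finite, nonnegative and continuous on the complete space $T(\D)$. By Ekeland's variational principle \cite{Ek} there is $h_0$ with
\begin{equation}\label{eq:ekeland}
\Phi(h)\ge\Phi(h_0)-\tfrac12d_T(h,h_0)\qquad\text{for all }h\in T(\D).
\end{equation}
We have $h_0\in V(\mu)$, and right translations are isometries of $T(\D)$. Replacing $\mu$ by a multiple of $(h_0)_*\mu$, we may assume that $h_0=\mathrm{id}$ and $\mu=\mu_\varphi$. Then $\Lambda(\mu)=1$.

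For $n\ge2$ let $W_n=T^\varphi_{\epsilon,r}$ with $\epsilon=e^{-1/n}$ and $r=1-1/n$. Then $d_T(W_n,\mathrm{id})\le1/n$ and $\Lambda_\infty((W_n)_*\mu)=\Lambda_\infty(\mu)$. The function $D_{W_n}$ equals $e^{-1/n}$ on $\{|z|\le r\}$ and $1$ elsewhere. Let $\theta_n(g)$ be the fraction of the $\varphi$-length of $\gamma_g$ which lies in $\{|z|\le r\}$. Then (\ref{eq:qc}) with $q=f/l$ gives
\begin{equation}\label{eq:descent}
\Ext\big((W_n)_*(f\mu)\big)\le\|f\|^2-(1-e^{-1/n})\int f^2\theta_n\,d\mu .
\end{equation}

Suppose that $\Phi(\mathrm{id})>0$. By (\ref{eq:ekeland}), $\Lambda((W_n)_*\mu)\ge e^{-1/(2n)}$. So there are $f_n\in\mathcal B$ with $\Ext((W_n)_*(f_n\mu))>1-\frac1{2n}$. By Lemma \ref{lem:qc}, $\Ext(f_n\mu)\to1$. By Proposition \ref{prop:gap}, a subsequence converges in norm to a unit vector. Since $\theta_n$ increases to $1$ almost everywhere, $\int f_n^2\theta_n\,d\mu\to1$ along it. Then (\ref{eq:descent}) reads $1-\frac1{2n}<1-\frac{1-o(1)}n$, which is false for large $n$.

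Hence $\Phi(\mathrm{id})=0$, and $\Lambda((W_2)_*\mu)\ge\Lambda_\infty(\mu)=1$. As $W_2\in V(\mu)$, Proposition \ref{prop:criterion} gives a maximizer $f$ for $(W_2)_*\mu$ which is positive almost everywhere. Since $\theta_2>0$ on a set of positive measure, (\ref{eq:descent}) gives $\Lambda((W_2)_*\mu)<1$. This contradiction proves the theorem.
\end{proof}

For a Radon measure $\alpha$ on $\mathbb R$, let $\mu^\alpha$ be its image under the map sending $t$ to the geodesic $\{-e^t,e^t\}$ of $\mathbb H$. This lamination is bounded if $\sup_t\alpha([t,t+1])<\infty$. Its operator is the one on $L^2(\alpha)$ with kernel $\kappa(s-t)$, where $\kappa(t)=2\log\coth(|t|/2)$.

\begin{example}\label{ex:p}
Let $\alpha$ be the measure on $[0,1/e]$ with $\alpha([0,t])=(\log\frac1t)^{-p}$, where $p>0$. The normalized characteristic functions $f_t$ of $[0,t]$ tend weakly to $0$ as $t\to0$, and
$$\langle\cK_{\mu^\alpha}f_t,f_t\rangle\ge\kappa(t)\,\alpha([0,t])\ge2\big(\log\tfrac1t\big)^{1-p}.$$
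So the operator is unbounded for $p<1$ and is not compact for $p=1$.

In the variable $x=\log\frac1t\ge1$ the measure is $px^{-p-1}dx$, and the kernel is at most $C(\min(x,y)+\log^+\frac1{|x-y|})$. The second term is square integrable for all $p$, and the first is square integrable for $p>1$. So the operator is compact for $p>1$. For $p=1$ it is bounded by Schur's test, since $\int_1^\infty\min(x,y)\,y^{1/2}y^{-2}dy\le4x^{1/2}$. This proves Remark 2.
\end{example}

\section{A counter-example in the uniform weak* topology}\label{sec:uniform}

A path $h_\epsilon$ converges to $[\mu]$ in the \emph{uniform} weak* topology if there are $c_\epsilon>0$ such that, for each $F\in C_c(G)$,
$$\sup_{M}\Big|\int F\circ M\ d(c_\epsilon h_\epsilon^*\cL-\mu)\Big|\to0,$$
where $M$ runs over the M\"obius maps of the disk (cf. \cite{BS}). For a box $Q$, let $\m(Q)$ be the modulus of the family of curves joining its two arcs. There is an absolute constant $C$ with $\m(Q)\le\frac1\pi\cL(Q)+C$ (cf. \cite[\S3]{HS1}).

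\begin{proof}[Proof of Theorem 3]
Identify $\D$ with $\mathbb H$. For $n\ge1$ and $0\le j<n$ put $t_{n,j}=2n+j/n$. Let $\alpha$ spread mass $1/n$ uniformly on each interval $[t_{n,j},t_{n,j}+e^{-n}]$. Each block $[2n,2n+1]$ has mass one, so $\mu^\alpha$ is bounded.

Consider the contribution of the $n$-th block to $\int\kappa(s-t)\,d\alpha(s)$. Boundedly many of its intervals are within distance $1/n$ of $t$, and each of them contributes $\frac1nO(n)$. The others contribute at most $C\int_{\mathbb R}\kappa$. Since $\kappa$ decays exponentially, the sum over all blocks is bounded independently of $t$. By Schur's test, $\cK_{\mu^\alpha}$ is bounded.

Suppose that a ray $T_\epsilon\circ h$, with $T_\epsilon=T_\epsilon^\varphi$, converges to $[\mu^\alpha]$ in the uniform weak* topology. Then $h_*\mu=\mu_\varphi$ for some multiple $\mu=m\mu^\alpha$, $m>0$. By Theorem \ref{thm:HS}, the factors $c_\epsilon$ for this $\mu$ satisfy $\pi c_\epsilon/\epsilon\to1$. The boxes
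$$Q_n=[-e^{2n+1},-e^{2n}]\times[e^{2n},e^{2n+1}]$$
are images of $Q_0$ under dilations. For $n\ge1$ they have $\mu$-mass $m$, and so do the images of a slightly larger box. Uniform convergence gives $\limsup_{\epsilon\to0}\sup_{n\ge1}\frac\epsilon\pi\cL(T_\epsilon hQ_n)\le m$. Given $\eta>0$, we can therefore fix $\epsilon$ such that
\begin{equation}\label{eq:unif}
\epsilon\,\m(T_\epsilon hQ_n)\le m+\eta\qquad\text{for all }n\ge1.
\end{equation}

Let $\Gamma_n$ be the family of trajectories $\gamma_g$ with $g\in hQ_n$. Put $\sigma_n=|\varphi|^{1/2}/l$ on their union and $\sigma_n=0$ elsewhere. By (\ref{eq:fubini}) we have $\|\sigma_n\|_2^2=m$, and
\begin{equation}\label{eq:adm}
\iint\rho\,\sigma_n\ge m\quad\text{whenever almost every curve of }\Gamma_n\text{ has }\rho\text{-length at least }1.
\end{equation}
We apply this to two metrics.

Let $R_n$ map the disk conformally onto a rectangle of height one, taking the arcs of $T_\epsilon hQ_n$ to the horizontal sides. The area of the rectangle is $\m(T_\epsilon hQ_n)$. The metric $\tau_n=|\partial_v(R_n\circ T_\epsilon)|$ satisfies the hypothesis of (\ref{eq:adm}), and $\tau_n^2=\epsilon J_{R_n\circ T_\epsilon}$. By (\ref{eq:unif}),
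\begin{equation}\label{eq:close}
\|\tau_n-\sigma_n\|_2^2\le(m+\eta)-2m+m=\eta .
\end{equation}

For large $n$, let $\Omega_n$ be the union of the $n$ half-annuli
$$\Big\{z\in\mathbb H:2e^{-n}<|ze^{-t_{n,j}}-1|<\frac1{4n}\Big\},\qquad0\le j<n.$$
Every curve joining the endpoints of a leaf in $Q_n$ crosses one of them. The family of arcs crossing one of them has modulus at most $n\pi/\log(e^n/8n)$, which is bounded. Fix a quasiconformal extension $H$ of $h$. By the quasi-invariance of the modulus, there are metrics $\rho_n$ which vanish outside $H(\Omega_n)$, satisfy the hypothesis of (\ref{eq:adm}), and have $\|\rho_n\|_2\le C_H$. Here $C_H$ depends only on $H$.

The maps $z\mapsto R_nT_\epsilon H(e^{2n}z)$ are quasiconformal with a constant independent of $n$. They send the fixed quadrilateral of $Q_0$ onto rectangles of height one, vertices to vertices. Hence the widths are bounded, and the maps are equicontinuous up to the boundary. The sets $e^{-2n}\Omega_n$ lie within distance $O(1/n)$ of the side $[1,e]$. So the areas of their images tend to $0$, that is, $\|\tau_n1_{H(\Omega_n)}\|_2\to0$. By (\ref{eq:adm}) and (\ref{eq:close}),
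$$
m\le\iint\rho_n\sigma_n\le C_H\big(\sqrt\eta+o(1)\big)\qquad(n\to\infty).
$$
This is impossible when $\eta<(m/C_H)^2$.
\end{proof}

\end{document}
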